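\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Splitting lemmas on a full neighborhood of infinity for nonsmooth functionals on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a splitting lemma at infinity for locally Lipschitz functionals on Hilbert spaces. The normal form holds outside a bounded set, the nullity and the Morse index are arbitrary, and second order information is needed only near the kernel. For the functionals of Lu's splitting lemma at infinity, this removes the contraction, growth and regularity hypotheses and gives a bi-Lipschitz change of variables, which cannot in general be made $C^1$. For $C^2$ functionals we obtain a $C^1$-diffeomorphism and determine which open convex sets of Hessians force a splitting. We deduce a shifting theorem for the critical groups at infinity and apply it to a resonant Dirichlet problem.
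\end{abstract}

\section{Introduction and main results}

The splitting lemma of Gromoll and Meyer writes a functional near a degenerate critical point as a quadratic form plus a function on the kernel of the Hessian (see \cite{Ch,MaWi}). Bartsch and Li \cite{BaLi} proved a counterpart at infinity for $C^2$ functionals $\frac12(B(\infty)x,x)+g(x)$ with $g''(x)\to0$ as $\|x\|\to\infty$. Variants adapted to strong resonance are due to Hirano, Li and Wang \cite{HiLiWa} and to Chen and Li \cite{ChenLi1,ChenLi2}. Lu \cite{Lu} extended the lemma to functionals whose second derivative exists only in a directional sense, on a dense subspace $X$. His main theorem also assumes a contraction estimate in a Banach norm on $X$, two regularity conditions on $B(\infty)$, and asymptotically quadratic growth. When the kernel of $B(\infty)$ is nontrivial, all these results give the normal form only where the kernel component of $x$ is large, and this region is not a neighborhood of infinity.

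We show that the additional assumptions can all be removed and that the normal form holds outside a bounded set. We also study the best regularity of the change of variables and the admissible range of the Hessian.

Let $H=H^0\oplus H^+\oplus H^-$ be an orthogonal decomposition of a real Hilbert space. Put $E=H^+\oplus H^-$, $\nu=\dim H^0$ and $\mu=\dim H^-$; either dimension may be zero or infinite. We write $x=z+u$ with $z=P^0x\in H^0$ and $u=u^++u^-\in E$, call $z+E$ a \emph{fibre}, and set
\[
Ju=u^+-u^-,\qquad q(u)=\|u^+\|^2-\|u^-\|^2,\qquad V_R=\{x\in H:\|x\|>R\}.
\]
Bounded self-adjoint operators on $H$ form the space $L_s(H)$. Whenever an operator $B(\infty)\in L_s(H)$ is given, $H^0,H^+,H^-$ are its kernel and its positive and negative spectral subspaces.

We say that $\cL:V_R\to\R$ \emph{splits at infinity} if there are a homeomorphism $\Phi$ of $H$, continuous maps $h^\infty:H^0\to E$ and $\cL^\infty:H^0\to\R$, and a number $R'$ such that $\Phi$, $\Phi^{-1}$, $\cL^\infty$ are bounded on bounded sets and
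\begin{align}
&\Phi(z+u)=z+h^\infty(z)+\phi_z(u),\qquad \phi_z(u)\in E,\quad \phi_z(0)=0,\label{e:form}\\
&\cL\circ\Phi(z+u)=\|u^+\|^2-\|u^-\|^2+\cL^\infty(z)\qquad\text{whenever }\|z+u\|\ge R'.\label{e:split}
\end{align}
In particular, $\cL^\infty(z)=\cL(z+h^\infty(z))$ for large $\|z\|$.

Fix $R>0$, constants $0<c\le C$, and a continuous function $\rho:H^0\to(0,\infty)$ which is bounded on bounded sets. Put $\delta=c/(8C)$. Denote by $\partial_u\cL(z+u)\subset E$ Clarke's generalized gradient of $\cL$ along the fibre; for $C^1$ functionals its only element is the partial gradient $\nabla_u\cL(z+u)$. We use the following conditions.
\begin{enumerate}
\item[(F)] $\cL:V_R\to\R$ is locally Lipschitz and bounded on bounded sets.
\item[(K)] For $\|z\|>R$, the function $\cL(z+u)-\frac c2q(u)$ is convex in $u^+$ and concave in $u^-$ on $W_z=\{u\in E:\|u^+\|<\rho(z),\ \|u^-\|<\rho(z)\}$.
\item[(O)] If $z+u\in V_R$ and $\|u\|\ge\delta\rho(z)$, then $(\xi,Ju)\ge c\|u\|^2$ and $\|\xi\|\le C\|u\|$ for all $\xi\in\partial_u\cL(z+u)$.
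\end{enumerate}
Thus (K) concerns a region around the kernel, such as a tube or a cone. Outside a thinner region we impose only the first order condition (O). If $\nu=0$, then (K) is vacuous.

\begin{theorem}\label{th:main}
Under {\rm(F), (K)} and {\rm(O)}, $\cL$ splits at infinity. For large $\|z\|$, $h^\infty(z)$ is the only $u\in E$ with $0\in\partial_u\cL(z+u)$. Moreover:
\begin{enumerate}
\item[\rm(a)] $\phi_z(u)=e^{\sigma}u^++e^{-\sigma}u^-$ for a real number $\sigma=\sigma(z,u)$.
\item[\rm(b)] For large $\|z\|$ we have $\|h^\infty(z)\|\le\|\xi\|/c$ for all $\xi\in\partial_u\cL(z)$. If $\cL$ is $C^1$, then so is $\cL^\infty$, and $\nabla\cL^\infty(z)=P^0\nabla\cL(z+h^\infty(z))$ for large $\|z\|$.
\item[\rm(c)] If $\nabla\cL$ is Lipschitz, then $\Phi$ and $\Phi^{-1}$ are Lipschitz on $H$.
\end{enumerate}
If $\cL$ is only locally Lipschitz and {\rm(K)} holds with $W_z=E$, then there is a homeomorphism $\Phi$ of $\{z+u:\|z\|>R\}$ which satisfies \eqref{e:form}, the identity in \eqref{e:split}, and {\rm(a)} on this set.
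\end{theorem}

Next we consider the functionals of \cite{Lu}. Of the hypotheses of \cite[Theorem 1.1]{Lu} we keep only the following part.
\begin{enumerate}
\item[(L)] $\cL$ is continuous near infinity, and $X\subset H$ is a dense linear subspace. For $x\in X$ near infinity there are $A(x)\in H$ and $B(x)\in L_s(H)$ with this property: along every segment $x+tv$ in $X$ near infinity, $\cL$ and $A$ are $C^1$ in $t$, with derivatives $(A(x+tv),v)$ and $B(x+tv)v$.

Further, $B(\infty)\in L_s(H)$, and $B(x)=P(x)+Q(x)$ for these $x$ and for $x=\infty$, where $P(x),Q(x)$ are bounded and $Q(\infty)$ is compact. As $\|x\|\to\infty$ in $X$, $P(x)\to P(\infty)$ strongly and $Q(x)\to Q(\infty)$ in norm. There is $C_0>0$ with $(P(x)v,v)\ge C_0\|v\|^2$ for all $v\in H$ and all $x\in X$ near infinity.
\end{enumerate}

\begin{theorem}\label{th:Lu}
Under {\rm(L)} alone, $\cL$ has a Lipschitz gradient near infinity and satisfies {\rm(F), (K), (O)}. Hence it splits at infinity by a bi-Lipschitz homeomorphism, with {\rm(a)} and {\rm(b)}. If $\cL$ is $C^2$, it also splits by a $C^1$-diffeomorphism. There is a functional satisfying {\rm(L)} which does not split by any $C^1$-diffeomorphism.
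\end{theorem}

For $C^2$ functionals, convexity can be replaced by nondegeneracy. Let $B\in L_s(E)$ be invertible, with positive and negative spectral subspaces $H^+$ and $H^-$. Put $\cL_t(z+u)=\frac{1-t}2(Bu,u)+t\cL(z+u)$, and consider the following conditions, required for all $t\in[0,1]$.
\begin{enumerate}
\item[(K$'$)] If $\|z\|>R$ and $\|u\|<\rho(z)$, then $c\|v\|\le\|\nabla_u^2\cL_t(z+u)v\|\le C\|v\|$ for all $v\in E$.
\item[(O$'$)] If $z+u\in V_R$ and $\|u\|\ge\delta\rho(z)$, then $c\|u\|\le\|\nabla_u\cL_t(z+u)\|\le C\|u\|$.
\end{enumerate}

\begin{theorem}\label{th:C2}
If $\cL\in C^2(V_R)$ satisfies {\rm(F), (K$'$)} and {\rm(O$'$)}, then $\cL$ splits at infinity by a $C^1$-diffeomorphism. The map $h^\infty$ is $C^1$ and $\cL^\infty$ is $C^2$. For large $\|z\|$, $h^\infty(z)$ is the only solution of $\nabla_u\cL(z+u)=0$.
\end{theorem}

In the rest of this section, $B(\infty)\in L_s(H)$ is such that $B=B(\infty)|_E$ is invertible. We call a $C^1$ functional \emph{asymptotically linear} if $\nabla\cL(x)=B(\infty)x+o(\|x\|)$ as $\|x\|\to\infty$.

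\begin{corollary}\label{cor:lin}
Let $\cL$ be asymptotically linear. Then $\cL(x)=\frac12(B(\infty)x,x)+o(\|x\|^2)$. Suppose that, for some $\varepsilon,c,C,R>0$ and $\rho(z)=\varepsilon(1+\|z\|)$, either {\rm(K)} holds, or $\cL$ is $C^2$ and {\rm(K$'$)} holds. Then the conclusions of Theorem~\ref{th:main}, respectively Theorem~\ref{th:C2}, hold, and $h^\infty(z)=o(\|z\|)$.
\end{corollary}

The first assertion answers the question raised after Corollary 1.9 of \cite{Lu}. The next theorem shows that the range of Hessians allowed by (K$'$) is sharp, even if the form \eqref{e:form} is abandoned.

\begin{theorem}\label{th:sharp}
Let $0<\nu<\infty$ and $\mu<\infty$.
\begin{enumerate}
\item[\rm(a)] Suppose that a segment $[B,B_1]\subset L_s(E)$ contains a noninvertible operator, and let $\varepsilon>0$. There is $\cL\in C^\infty(H)$ such that $\nabla\cL-B(\infty)$ is bounded, every $\nabla_u^2\cL(x)$ lies within $\varepsilon$ of $[B,B_1]$, and no homeomorphism from an open subset of $H$ onto a neighborhood of infinity transforms $\cL$ into $q(u)+\ell(z)$ with $\ell$ continuous.
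\item[\rm(b)] Let $\mathcal K\subset L_s(E)$ be open and convex, with $B\in\mathcal K$. Consider the asymptotically linear $C^2$ functionals for which $\nabla_u^2\cL$, on some cone $\{\|z\|>R,\ \|u\|<\varepsilon\|z\|\}$, stays in a bounded set at positive distance from $L_s(E)\setminus\mathcal K$. All of them split at infinity if and only if every operator in $\mathcal K$ is invertible.
\end{enumerate}
\end{theorem}

For a continuous $f$ on a Hilbert space $Y$, the critical groups at infinity are $C_j(f,\infty)=\varprojlim_{a\to-\infty}H_j(Y,\{f\le a\})$, with singular homology over a field. Using the sets $\{f<a\}$ gives the same limit, because the two systems are interleaved. Groups of degree $j-\mu$ are understood to vanish if $\mu=\infty$.

\begin{corollary}[Shifting]\label{cor:shift}
If $\cL:H\to\R$ is continuous, bounded below on bounded sets, and splits at infinity, then $C_j(\cL,\infty)\cong C_{j-\mu}(\cL^\infty,\infty)$ for all $j$. In particular, $C_j(\cL,\infty)=0$ for $j\notin[\mu,\mu+\nu]$.
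\end{corollary}

No compactness condition is needed here. By Theorem~\ref{th:sharp}, first order asymptotics alone do not give a splitting. They do give one up to a bounded error, provided the critical values in each fibre stay close together.

\begin{theorem}\label{th:coarse}
Let $\cL\in C^1(H)$ be bounded on bounded sets and satisfy {\rm(O)}. Let $M>0$, and let $\ell:H^0\to\R$ be continuous and bounded on bounded sets. Suppose that for every $z\in H^0$,
\begin{equation}\label{e:spread}
\inf\{\|\nabla_u\cL(z+u)\|:u\in E,\ |\cL(z+u)-\ell(z)|>M\}>0 .
\end{equation}
Then there is a fibre-preserving homeomorphism $\Phi$ of $H$ such that $|\cL\circ\Phi-q-\ell|\le6M$ everywhere and $\cL\circ\Phi=q+\ell$ where $|q|\ge3M$. Moreover, $C_j(\cL,\infty)\cong C_{j-\mu}(\ell,\infty)$ for all $j$.

These hypotheses hold, with $\ell(z)=\cL(z+h(z))$ for large $\|z\|$, if $\cL\in C^1(H)$ is asymptotically linear, $\nabla\cL-B(\infty)$ is compact, and $\nabla_u\cL(z+u)=0$ has exactly one solution $h(z)$ for each large $z$.
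\end{theorem}

\begin{remark}\rm
Theorem~\ref{th:sharp} settles the question for open convex sets of Hessians. We have not decided whether (K$'$) for $t=1$ alone is enough for the exact splitting in Corollary~\ref{cor:lin}.
\end{remark}

The theorems are proved in Section 2 and compared with earlier results in Section 3. Section 4 treats a resonant Dirichlet problem, whose functional satisfies (K) and (O) but not, in general, the hypotheses of the splitting lemmas in \cite{BaLi} and \cite[Theorem 1.1]{Lu}.

\section{Proofs of the main theorems}

The letters $K,K',\dots$ denote constants which may change from line to line. For each $\eta>0$ fix a smooth radial function $\gamma_\eta:E\to[0,1]$ with bounded support, equal to $1$ on the unit ball, such that
\[
\|u\|\,\|\nabla\gamma_\eta(u)\|+\|u\|^2\|\nabla^2\gamma_\eta(u)\|\le\eta .
\]
A slowly varying function of $\log\|u\|$ will do. The bound is invariant under rescaling of $u$.

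For a locally Lipschitz $f$ we use these facts from \cite[Chapter 2]{Cl}. The set $\partial f(u)$ is nonempty, and
\[
\max_{\xi\in\partial f(u)}(\xi,v)=f^\circ(u;v):=\limsup_{y\to u,\ t\downarrow0}\frac{f(y+tv)-f(y)}t .
\]
The sum and product rules hold as inclusions. Along a $C^1$ curve $u(t)$, for almost every $t$ we have $\frac d{dt}f(u(t))=(\xi,u'(t))$ with some $\xi\in\partial f(u(t))$.

\subsection{Two Morse--Palais lemmas with parameters}

Put $T_tw=e^tw^++e^{-t}w^-$, so that $\frac d{dt}T_tw=JT_tw$ and $\frac d{dt}q(T_tw)=2\|T_tw\|^2$. Monotonicity in the direction $Jw$ is one of the hypotheses of Duc, Hung and Khai \cite{DHK}, and sliding along flow lines is a classical way to prove Morse lemmas \cite{Ch,MaWi}. The next proposition combines the two, and needs no concavity, compactness or differentiability.

\begin{proposition}\label{p:top}
Let $Z\subset H^0$ and $a>0$. Let $F:Z\times E\to\R$ be continuous, with $F(z,0)=0$, and assume that $t\mapsto F(z,T_tw)-aq(T_tw)$ is nondecreasing for all $(z,w)$. Then for $w\ne0$ there is a unique $\sigma=\sigma(z,w)$ with $F(z,T_\sigma w)=q(w)$. The formulas $\phi(z,w)=(z,T_\sigma w)$, $\phi(z,0)=(z,0)$ define a homeomorphism of $Z\times E$. If $F$ is bounded on bounded sets, so are $\phi$ and $\phi^{-1}$. Both maps are Lipschitz if
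\begin{equation}\label{e:lip}
|F(z,w)-F(z',w')|\le K(\|w\|+\|w'\|)(\|z-z'\|+\|w-w'\|).
\end{equation}
\end{proposition}

\begin{proof}
On the orbit of $w\neq0$, both $q$ and $F(z,\cdot)$ increase strictly, and they have the same range. This range is $\R$ if $w^+\ne0\ne w^-$. It is $(0,\infty)$ if $w^-=0$, since then $T_tw\to0$ as $t\to-\infty$. Likewise it is $(-\infty,0)$ if $w^+=0$. So $\sigma$ is well defined, and $\phi$ is a bijection with inverse $(z,w)\mapsto(z,T_\tau w)$, where $q(T_\tau w)=F(z,w)$. By strict monotonicity and continuity, $\sigma$ and $\tau$ are continuous for $w\ne0$.

The closure of an orbit contains exactly one point $m$ with $q(m)=0$. Each $w$ on the orbit satisfies $\|m\|^2=2\|w^+\|\|w^-\|$, and hence
\[
\|m\|^2\le\|w\|^2\le|q(w)|+\|m\|^2,\qquad a|q(w)|\le|F(z,w)-F(z,m)|.
\]
For $w'=T_\sigma w$ we have $F(z,w')=q(w)$, so that
\[
\|w\|^2\le|F(z,w')|+\|w'\|^2,\qquad
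\|w'\|^2\le a^{-1}\bigl(\|w\|^2+|F(z,m)|\bigr)+\|w\|^2 .
\]
Since $\|m\|\le\|w\|$, these inequalities give the continuity of $\phi$ and $\phi^{-1}$ along $Z\times\{0\}$, and also the assertion on bounded sets.

Assume \eqref{e:lip}. We have $F(z,w^+)\ge a\|w^+\|^2$ and $F(z,w^-)\le-a\|w^-\|^2$. Together with \eqref{e:lip} and Young's inequality, this gives
\[
\tfrac a2\|w^+\|^2-K'\|w^-\|^2\le F(z,w)\le K'\|w^+\|^2-\tfrac a2\|w^-\|^2 .
\]
Thus $q(T_{-k}w)\le F(z,w)\le q(T_kw)$ for some constant $k$. It follows that $|\tau|\le k$, and therefore $|\sigma|\le k$. Let $\|w\|\ge\|w'\|>0$, $d=\|z-z'\|+\|w-w'\|$, $\sigma=\sigma(z,w)$ and $\sigma'=\sigma(z',w')$. Then
\begin{align*}
2ae^{-2k}\|w\|^2|\sigma-\sigma'|&\le|F(z,T_\sigma w)-F(z,T_{\sigma'}w)|\\
&\le|q(w)-q(w')|+|F(z',T_{\sigma'}w')-F(z,T_{\sigma'}w)|\le K'\|w\|d .
\end{align*}
Hence $\|T_\sigma w-T_{\sigma'}w'\|\le e^k(|\sigma-\sigma'|\|w\|+\|w-w'\|)\le K''d$. Interchanging $F$ and $q$ gives the same estimate for $\phi^{-1}$.
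\end{proof}

The second lemma uses the path method of Moser and Palais \cite{Pa}. The work lies in making the vector field $C^1$ along $w=0$.

\begin{proposition}\label{p:smooth}
Let $F:H^0\times E\to\R$ satisfy $F(z,0)=0$, and let $\nabla_wF$ be $C^1$ in $(z,w)$. Suppose that for some $c_1,C_1>0$,
\[
c_1\|w\|\le\|(1-t)Bw+t\nabla_wF(z,w)\|\le C_1\|w\|\qquad(0\le t\le1).
\]
Then there is a $C^1$-diffeomorphism $(z,w)\mapsto(z,\phi_z(w))$ of $H^0\times E$ such that $F(z,\phi_z(w))=q(w)$ and $K^{-1}\|w\|\le\|\phi_z(w)\|\le K\|w\|$.
\end{proposition}

\begin{proof}
Put $f=F-\frac12(Bw,w)$, $G=\nabla_wf$, $y=(t,z)$ and $N(y,w)=Bw+tG(z,w)$. Then $\|G\|\le2C_1\|w\|$ and $|f|\le C_1\|w\|^2$. We look for a $C^1$ map $Y:[0,1]\times H^0\times E\to E$ with
\begin{equation}\label{e:Y}
(N,Y)=-f,\qquad\|Y\|\le(1+C_1/c_1)\|w\| .
\end{equation}
These conditions are convex in $Y$, and every Hilbert space admits smooth partitions of unity \cite{To}. So it suffices to find $Y$ locally. Where $w\ne0$, take $Y=-fN/\|N\|^2$.

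Consider a point $(y_0,0)$. The operator $D_wN(y_0,0)$ is self-adjoint and bounded below, hence invertible. The implicit function theorem gives a $C^1$ map $\zeta$ near $(y_0,0)$ with
\[
N(y,\zeta(y,w))=-\tfrac12G(z,w),\qquad\zeta(y,0)=0 .
\]
It satisfies $\|\zeta\|\le(C_1/c_1)\|w\|$. Put $r=f+(N,\zeta)$. We claim that $Dr=o(\|w\|)$ as $(y,w)\to(y_1,0)$, for every $y_1=(t_1,z_1)$ near $y_0$.

The operators $A=D_wN(y_1,0)$ and $\Gamma=D_wG(z_1,0)$ are self-adjoint, and $D_w\zeta(y_1,0)=-\frac12A^{-1}\Gamma$. Therefore
\[
\nabla_wr=G+(D_wN)^*\zeta+(D_w\zeta)^*N=\Gamma w-\tfrac12\Gamma w-\tfrac12\Gamma w+o(\|w\|).
\]
The continuous maps $D_yG$, $D_yN$, $D_y\zeta$ vanish at $w=0$, and $f=\int_0^1(G(z,sw),w)\,ds$. So $D_yr=o(\|w\|)$ as well, and the claim follows.

By integration, $r=o(\|w\|^2)$. Hence $\kappa=rN/\|N\|^2$ is $o(\|w\|)$, and
\[
\|D\kappa\|\le\frac{\|Dr\|}{\|N\|}+\frac{3|r|\,\|DN\|}{\|N\|^2}\to0 .
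\]
Extended by zero, $\kappa$ is $C^1$. Thus $Y=\zeta-\kappa$ satisfies \eqref{e:Y} near $(y_0,0)$.

By the bound in \eqref{e:Y}, the solutions of $\dot w=Y(t,z,w)$ exist on all of $[0,1]$, forwards and backwards, and their norms change by a bounded factor. The function $\frac12(Bw,w)+tf(z,w)$ is constant along them. So the time-one map is a $C^1$-diffeomorphism transforming $F$ into $\frac12(Bw,w)$. Compose it with $\sqrt2\,|B|^{-1/2}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:main} and \ref{th:C2}}

We treat the two theorems together, as Case I and Case II. Let $z+u\in V_R$, $v\in E$, $w=u-v$, $\xi\in\partial_u\cL(z+u)$ and $t\in[0,1]$. The basic estimate is
\begin{equation}\label{e:basic}
(\xi,Jw)\ge\tfrac c3\|w\|^2\ \ \text{(Case I)},\qquad
\|(1-t)Bw+t\xi\|\ge\tfrac c3\|w\|\ \ \text{(Case II)}.
\end{equation}
It holds, together with $\|\xi\|\le2C\|w\|$, whenever
\begin{equation}\label{e:far}
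\|v\|\le\delta\rho(z)\quad\text{and}\quad\|u\|\ge\rho(z)/2 .
\end{equation}
Indeed, then $\|v\|\le\frac c{4C}\|u\|$ and $\frac45\|w\|\le\|u\|\le\frac43\|w\|$. By (O) and (O$'$), the left sides in \eqref{e:basic} are at least $\frac34c\|u\|^2$ and $\frac34c\|u\|$, respectively.

The next lemma is a form of Amann's saddle point reduction \cite{Am}.

\begin{lemma}\label{l:I}
In Case I there is a continuous map $h$ on $\{\|z\|>R\}$ such that $\|h(z)\|<\delta\rho(z)$, $0\in\partial_u\cL(z+h(z))$, and \eqref{e:basic} holds with $v=h(z)$ for all $u\in E$. Assertion {\rm(b)} of Theorem~\ref{th:main} holds for $h$ and $\ell(z)=\cL(z+h(z))$. If $\nabla\cL$ is $\Lambda$-Lipschitz, then $h$ is locally $\Lambda/c$-Lipschitz.
\end{lemma}

\begin{proof}
Fix $z$ and put $f(u)=\cL(z+u)$, $\hat f=f-\frac c2q$. If $u,u+v\in W_z$ and $v\in H^+$, convexity gives $\hat f^\circ(u;v)\le\hat f(u+v)-\hat f(u)$. The same holds for $-\hat f$ and $v\in H^-$. Thus, for $\xi\in\partial f(u)$,
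\begin{equation}\label{e:conv}
\pm\bigl[f(u+v)-f(u)-(\xi,v)\bigr]\ge\tfrac c2\|v\|^2,
\end{equation}
with the upper sign for $v\in H^+$ and the lower sign for $v\in H^-$. Given $u_1,u_2\in W_z$ and $\xi_i\in\partial f(u_i)$, apply \eqref{e:conv} from each $u_i$ to the two points $u_1^++u_2^-$ and $u_2^++u_1^-$. Adding the four inequalities gives
\begin{equation}\label{e:mon}
(\xi_1-\xi_2,J(u_1-u_2))\ge c\|u_1-u_2\|^2 .
\end{equation}

A continuous convex-concave function on a product of closed balls in Hilbert spaces has a saddle point \cite[Chapter VI, Proposition 2.1]{ET}. Let $h=h(z)$ be a saddle point of $f$ on $\{\|u^+\|,\|u^-\|\le\rho(z)/2\}$. For $y=h^++(1-t)h^-$ and $0<t<1$ we have
\[
f(y-tJh)=f((1-t)h^++h^-)\ge f(h)\ge f(y).
\]
So $f^\circ(h;-Jh)\ge0$, and some $\xi\in\partial f(h)$ has $(\xi,Jh)\le0$. By (O), $\|h\|<\delta\rho(z)$. In particular $h$ is an interior point, so $f(h+tv^+)\ge f(h-tv^-)$ for $v\in E$ and small $t$. Hence $f^\circ(h;v)\ge0$ for all $v$, that is, $0\in\partial f(h)$. Now \eqref{e:mon} gives \eqref{e:basic} for $u\in W_z$, and \eqref{e:far} covers all other $u$. Taking $u_1=0$, $u_2=h$ in \eqref{e:mon} gives the bound on $h$ in (b).

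We prove continuity. Let $\epsilon>0$ be so small that $\cL$ is $K$-Lipschitz on the $2\epsilon$-ball about $z+h$. Let $z'$ be close to $z$, and put $h'=h(z')$ and $d=h'-h$. Both $h$ and $h'$ lie in $W_z\cap W_{z'}$. The function
\[
s\mapsto\cL(z'+h+sd^+)-\cL(z'+h+sd^-)
\]
is convex and vanishes at $s=0$. It is nonpositive at $s=1$, because $h'$ is a saddle point. If $\|d\|>\epsilon$, it is therefore nonpositive at $s=\epsilon/\|d\|$. With $z$ in place of $z'$, the value at this $s$ is at least $c\epsilon^2/2$, by \eqref{e:conv}. So $c\epsilon^2/2\le2K\|z-z'\|$, which fails for $z'$ close enough to $z$.

The saddle point inequalities show that $\ell(z')-\ell(z)$ lies between the two values of $\cL(z'+y)-\cL(z+y)$ at $y=h'^++h^-$ and $y=h^++h'^-$. If $\cL$ is $C^1$, this gives the rest of (b). Finally, if $\nabla\cL$ is $\Lambda$-Lipschitz, then \eqref{e:mon} at $z'$ gives $c\|d\|\le\|\nabla_u\cL(z'+h)\|\le\Lambda\|z-z'\|$.
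\end{proof}

\begin{lemma}\label{l:II}
In Case II there is a $C^1$ map $h$ on $\{\|z\|>R\}$ such that $\|h(z)\|<\delta\rho(z)$ and $\nabla_u\cL(z+h(z))=0$. With $v=h(z)$, both \eqref{e:basic} and $\|\xi\|\le2C\|w\|$ hold for all $u\in E$. The function $\ell(z)=\cL(z+h(z))$ is $C^2$.
\end{lemma}

\begin{proof}
Fix $z$, write $\rho=\rho(z)$, and for $\|v\|\le\delta\rho$ put
\[
N_t(u)=(1-t)B(u-v)+t\nabla_u\cL(z+u).
\]
By \eqref{e:basic} and \eqref{e:far}, all zeros of $N_t$ lie in $\{\|u\|<\rho/2\}$. On $\{\|u\|<\rho\}$, (K$'$) shows that $DN_t$ is invertible with $\|DN_t^{-1}\|\le1/c$, and that $\partial_tN_t$ is bounded. Each zero therefore continues uniquely, with bounded speed, over the whole interval $0\le t\le1$. The only zero of $N_0$ is $v$, so every $N_t$ has exactly one zero. Let $h=h(z)$ be the zero of $N_1$. Then $\|h\|<\delta\rho$ by (O$'$), and $h$ is $C^1$ by uniqueness and the implicit function theorem. Since $\nabla\ell(z)=P^0\nabla\cL(z+h(z))$, the function $\ell$ is $C^2$.

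Now take $v=h$, so that $h$ is the zero of every $N_t$. It remains to consider $\|u\|<\rho/2$. There $\|\xi\|\le C\|u-h\|$ by (K$'$). If $\|N_t(u)\|\ge c\rho/2$, then \eqref{e:basic} is clear. Otherwise, lift the segment from $N_t(u)$ to $0$ through the local diffeomorphism $N_t$, starting at $u$. The lift has length at most $\|N_t(u)\|/c<\rho/2$. So it exists to the end, and it ends at $h$. Thus $c\|u-h\|\le\|N_t(u)\|$.
\end{proof}

\noindent{\bf Completion of the proofs.}
Choose a smooth radial function $\beta:H^0\to[0,1]$ with $\beta=0$ for $\|z\|\le2R$ and $\beta=1$ for $\|z\|\ge3R$. Put
\[
h^\infty=\beta h,\qquad\cL^\infty=\beta\ell,\qquad S=2R+2\sup_{\|z\|\le6R}\rho(z),
\]
where the products are extended by zero. The function
\[
F(z,w)=\cL(z+h^\infty(z)+w)-\cL^\infty(z)
\]
is defined on $U=\{\|z\|>3R\}\cup\{\|w\|>S\}$. There \eqref{e:basic} holds for all $\xi\in\partial_wF$, by the two lemmas and \eqref{e:far}. On $U_1=\{\|z\|\le6R,\ \|w\|\ge S\}$ we also have $\|\xi\|\le2C\|w\|$. Integrating along rays and using (F), we get $|F|\le K\|w\|^2$ on $U_1$.

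Let $q_0=q$ in Case I and $q_0=\frac12(Bw,w)$ in Case II. Define
\[
\chi(z,w)=1-\bigl(1-\beta(z/2)\bigr)\gamma_\eta\bigl(w/(2S)\bigr),\qquad\widetilde F=q_0+\chi\,(F-q_0).
\]
The support of $\chi$ lies in $U$, so $\widetilde F$ is defined on all of $H^0\times E$. It vanishes for $w=0$, is bounded on bounded sets, and equals $F$ outside a bounded set. Since $\nabla_w\chi$ vanishes off $U_1$, each $\widetilde\xi\in\partial_w\widetilde F$ has the form
\[
\widetilde\xi=(1-\chi)\nabla q_0+\chi\xi+e,\qquad\xi\in\partial_wF,\quad\|e\|\le K'\eta\|w\|,
\]
with $K'$ independent of $\eta$. Fix $\eta$ small.

In Case I we obtain $(\widetilde\xi,Jw)\ge2a\|w\|^2$ for some $a>0$. So $\widetilde F-aq$ is nondecreasing along the orbits of $T_t$, and Proposition~\ref{p:top} applies to $\widetilde F$. In Case II, $\nabla_w\widetilde F$ is $C^1$ and
\[
(1-t)Bw+t\widetilde\xi=(1-t\chi)Bw+t\chi\xi+te,
\]
so Proposition~\ref{p:smooth} applies. In either case we get $\phi_z$ with $\widetilde F(z,\phi_z(w))=q(w)$, and we define $\Phi$ by \eqref{e:form}. Both $\Phi$ and $\Phi^{-1}$ are bounded on bounded sets, so \eqref{e:split} holds for large $R'$. The uniqueness of $h^\infty(z)$ follows from \eqref{e:basic}. This proves Theorem~\ref{th:C2}, and Theorem~\ref{th:main} with (a) and (b).

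For (c), note that $h^\infty$ is Lipschitz by Lemma~\ref{l:I}. The pointwise Lipschitz constant of $F$ at $(z,w)\in U$ is at most $K\|w\|$. For $\|z\|>3R$ this follows from
\[
F(z,w)=\int_0^1\bigl(\nabla\cL(z+h(z)+sw),w\bigr)\,ds\quad\text{and}\quad\nabla_u\cL(z+h(z))=0 .
\]
At the other points of $U$ it follows from the linear growth of $\nabla\cL$. The same bound holds for $\widetilde F$, because $\nabla\chi$ is bounded and has bounded support, on which $|F-q|\le K\|w\|^2$. Integration along segments gives \eqref{e:lip} for $\widetilde F$, and (c) follows.

Finally, let (K) hold with $W_z=E$. By \eqref{e:mon}, $(\xi,Ju)>0$ when $\|u\|$ is large, depending on $z$. The proof of Lemma~\ref{l:I}, on large balls, then gives a continuous saddle point $h(z)$ for which \eqref{e:basic} holds. Apply Proposition~\ref{p:top} to $\cL(z+h(z)+w)-\ell(z)$, with $Z=\{\|z\|>R\}$.\qed

\subsection{Proofs of Theorem~\ref{th:Lu} and Corollary~\ref{cor:lin}}

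\begin{proof}[Proof of Theorem~\ref{th:Lu}]
{\bf Step 1.} The operators $B(x_k)$ converge strongly along every sequence in $X$ with $\|x_k\|\to\infty$. By the uniform boundedness principle, there are $R$ and $\Lambda$ with $\|B(x)\|\le\Lambda$ on $X\cap V_R$. So $A$ extends to a locally $\Lambda$-Lipschitz map on $V_R$. The identity
\[
\cL(x+v)-\cL(x)=\int_0^1(A(x+tv),v)\,dt
\]
extends by continuity, so this map is $\nabla\cL$. If $\dim H>1$, any two points of $V_R$ are joined in $V_R$ by a path of length at most three times their distance. Hence $\nabla\cL$ is Lipschitz on $V_R$, as it obviously also is when $\dim H=1$. In particular (F) holds.

{\bf Step 2.} Since $(P(\infty)v,v)\ge C_0\|v\|^2$ and $Q(\infty)$ is compact, the essential spectrum of $B(\infty)$ is positive. So $H^0\oplus H^-$ is finite dimensional, and $B(\infty)$ is uniformly positive on $H^+$. On $H^0\oplus H^-$ the convergence $B(x)\to B(\infty)$ is in norm. As in \cite[Lemma 2.5]{Lu}, there is $b>0$ such that, after increasing $R$,
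\begin{equation}\label{e:def}
(B(x)v,v)\ge b\|v\|^2\ \text{ on }H^+,\qquad(B(x)v,v)\le-b\|v\|^2\ \text{ on }H^-.
\end{equation}
The second inequality is clear. If the first fails, there are $x_k\to\infty$ and unit vectors $v_k\in H^+$ with $v_k\rightharpoonup v$ and $\limsup(B(x_k)v_k,v_k)\le0$. But $B(x_k)v\to B(\infty)v$ and $Q(x_k)(v_k-v)\to0$, so
\[
\liminf(B(x_k)v_k,v_k)\ge(B(\infty)v,v)+C_0(1-\|v\|^2)>0,
\]
a contradiction.

{\bf Step 3.} Put $\omega_r=\sup\{\|B(x)P^0\|:x\in X\cap V_r\}$, so that $\omega_r\to0$ as $r\to\infty$. By symmetry and \eqref{e:def}, $(B(x)v,Jv)\ge b\|v\|^2$ for $v\in E$. Integrate along segments in $X$ and use density. If the segment from $x$ to $x'=x+v^0+v$ lies in $V_r$, where $r\ge R$, $v^0\in H^0$ and $v\in E$, we obtain
\begin{align*}
(\nabla\cL(x')-\nabla\cL(x),Jv)&\ge b\|v\|^2-\omega_r\|v^0\|\|v\|,\\
\|\nabla\cL(x')-\nabla\cL(x)\|&\le\Lambda\|v\|+\omega_r\|v^0\| .
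\end{align*}
Taking $v^0=0$ and $v$ in $H^+$ or $H^-$ gives (K) on whole fibres, for any $c\le b$. Taking radial segments which start on the sphere of radius $2r$, with $r$ arbitrarily large, gives for $x=z+u$
\[
(\nabla\cL(x),Ju)\ge b\|u\|^2-o(\|x\|)\|u\|,\qquad\|\nabla\cL(x)\|\le\Lambda\|u\|+o(\|x\|).
\]
Let $\rho(z)=1+\|z\|$, $c=b/2$ and $C=2\Lambda$. Where $\|u\|\ge\delta\rho(z)$ we have $\|x\|\le(1+1/\delta)\|u\|$. So (O) holds for large $R$, and Theorem~\ref{th:main} applies. If $\cL$ is $C^2$, the same estimates give (K$'$) and (O$'$) with $B=cJ$, and Theorem~\ref{th:C2} applies.

{\bf Step 4.} Let $X=H=\R\oplus l^2$, with $H^0=\R$ and $H^+=l^2$. Take $0\ne\psi\in C_c^\infty(1,2)$ and put
\[
g_0(u)=\sum_{k\ge1}k^{-2}\psi(ku_k),\qquad\cL(z+u)=\frac{\|u\|^2}2+\frac{g_0(u)}{1+z^2+\|u\|^2}.
\]
The function $g_0$, its gradient, and its strongly continuous G\^ateaux Hessian $\operatorname{diag}(\psi''(ku_k))$ are bounded. So $B(x)\to I-P^0$ in norm, and (L) holds with $Q=-P^0$. For large $|z|$, the only critical point in the fibre is $u=0$. A splitting by a $C^1$-diffeomorphism would thus give $\cL(z+u)=\|Tu\|^2+o(\|u\|^2)$ as $u\to0$, with $T$ linear. For fixed $u$, dominated convergence gives $g_0(tu)=o(t^2)$. Hence $\|Tu\|^2=\frac12\|u\|^2$, and $g_0(u)=o(\|u\|^2)$. This contradicts $g_0(se_k/k)=\psi(s)k^{-2}$, where $e_k$ is the $k$-th basis vector.
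\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lin}]
Put $g(x)=\cL(x)-\frac12(B(\infty)x,x)$, and suppose that $\|\nabla g(x)\|\le\lambda\|x\|$ for $\|x\|\ge r$. Integration along great circles shows that $g$ is bounded on the sphere of radius $r$. Integration along rays then gives
\begin{equation}\label{e:quad}
|g(x)|\le\tfrac\lambda2\|x\|^2+K\qquad(\|x\|\ge r).
\end{equation}
This proves (F) and, since $\lambda$ is arbitrarily small, the first assertion. Conditions (K) and (K$'$) persist if we decrease $c$ and increase $C$ and $R$. Take $c<\|B^{-1}\|^{-1}$ and $C>\|B\|$. Where $\|u\|\ge\delta\rho(z)$ we have $\nabla g(x)=o(\|u\|)$, and $(Bu,Ju)\ge\|B^{-1}\|^{-1}\|u\|^2$. So (O) and (O$'$) hold for large $R$. Finally, $Bh^\infty(z)=o(\|z+h^\infty(z)\|)$ implies $h^\infty(z)=o(\|z\|)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:sharp}, Corollary~\ref{cor:shift} and Theorem~\ref{th:coarse}}

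The next lemma is a variant of the argument of \cite{LiuLi,LiLiu}.

\begin{lemma}\label{l:hom}
Let $D\subset H^0$ be open and $\ell:D\to\R$ continuous. Then
\[
H_j(D\times E,\{q+\ell<a\})\cong H_{j-\mu}(D,\{\ell<a\}),
\]
compatibly with the inclusions for different $a$. These groups vanish for $j\notin[\mu,\mu+\nu]$.
\end{lemma}

\begin{proof}
Shrinking $u^+$ to zero, we may assume $E=H^-$. For $\lambda\ge1$ put $O_\lambda=\{\lambda^2\|u\|^2>\ell(z)-a\}$. These open sets increase with $\lambda$, and $O_1=\{q+\ell<a\}$. The inclusion $O_1\subset O_\lambda$ is homotopic to the homeomorphism $(z,u)\mapsto(z,u/\lambda)$. So $O_1$ has the same homology as the union
\[
\bigcup_\lambda O_\lambda=\bigl(\{\ell<a\}\times E\bigr)\cup\bigl(D\times(E\setminus\{0\})\bigr).
\]
Apply the K\"unneth formula to $(D,\{\ell<a\})\times(E,E\setminus\{0\})$. The homology of the second factor has rank one and lies in degree $\mu$; it is zero if $\mu=\infty$. Finally, a pair of open subsets of $\R^\nu$ has no homology above degree $\nu$.
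\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
(a) Let $A_0$ be the first noninvertible operator on the segment, starting from $B$. The operators before it have Morse index $\mu$, so $A_0$ has index $\mu_0\le\mu$. For small $e>0$, the operator $A_0+eI$ is invertible and has index $\mu_0$. If $\mu_0<\mu$, put $A=A_0+eI$. Otherwise choose a unit vector $v$ in the spectral subspace of $A_0$ for $[0,e]$, and put $A=A_0+eI-3e(\cdot,v)v$. This operator is negative definite on the span of $v$ and the negative subspace of $A_0$, and uniformly positive on the orthogonal complement. In both cases $A$ is invertible, $\|A-A_0\|\le4e$, and $A$ has a finite index $\mu'\ne\mu$.

In orthonormal coordinates $z_1,\dots,z_\nu$ on $H^0$, define
\[
\cL(z+u)=\tfrac12(Bu,u)+\tfrac12\gamma_\eta(u)\,((A-B)u,u)+\sum_{i=1}^\nu\cos z_i .
\]
Then $\nabla\cL-B(\infty)$ is bounded, and $\nabla_u^2\cL=B+\gamma_\eta(u)(A-B)+O(\eta)$. For small $e$ and $\eta$, this lies within $\varepsilon$ of $[B,A_0]$. The points $z=k\pi(1,\dots,1)$, $u=0$, are nondegenerate critical points, of index $\mu'$ for odd $k$ and of index $\mu'+\nu$ for even $k$. One of these two numbers, say $j$, is not in $[\mu,\mu+\nu]$.

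Call a point $x$ \emph{$j$-trivial} for a continuous function $f$ if it has a base of neighborhoods $W$ with $H_j(W,W\cap\{f<f(x)\})=0$. This property is invariant under homeomorphisms. At a nondegenerate critical point of index $j$, the Morse lemma gives a base of neighborhoods for which these groups are nonzero and the inclusions induce isomorphisms. Such a point is therefore not $j$-trivial.

It remains to show that every point $z+u$ is $j$-trivial for $f=q+\ell$. If $u\ne0$, then $q$ is a submersion at $u$, so $f$ is one of the coordinates in a topological chart, and the claim follows. If $u=0$, put $a=\ell(z)$ and take
\[
W=D\times\{\|u^+\|\le r,\ \|u^-\|\le r\},
\]
where $r$ is small and $D$ is a small ball about $z$ on which $|\ell-a|<r^2$. Shrink $u^+$ to zero and retract $H^-$ radially onto its $r$-ball. This shows that $(W,W\cap\{f<a\})$ and $(D\times E,\{f<a\})$ have the same homology. Now use Lemma~\ref{l:hom}.

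(b) Necessity follows from (a), because a segment in $\mathcal K$ has positive distance from the complement. Conversely, let every operator in $\mathcal K$ be invertible. Choose $d>0$ such that $\mathcal K$ contains the $d$-balls about $B$ and about all the Hessians in question. By convexity, it contains the $d$-ball about each $(1-t)B+t\nabla_u^2\cL$. These self-adjoint operators thus have no spectrum in $(-d,d)$. So (K$'$) holds on a thinner cone, and Corollary~\ref{cor:lin} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shift}]
Both $\cL\circ\Phi$ and $q+\cL^\infty$ are bounded below on $\{\|x\|\le R'\}$. So $\Phi$ maps $\{q+\cL^\infty<a\}$ onto $\{\cL<a\}$ for all sufficiently negative $a$. Apply Lemma~\ref{l:hom} with $D=H^0$, and pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coarse}]
Put $f=\cL-\ell\circ P^0$. By (O) and integration along rays, there is a continuous function $S(z)>R+\rho(z)$, bounded on bounded sets, such that $|f(z+u)|\le C\|u\|^2$ for $\|u\|\ge S(z)$. Let
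\[
F=q+\bigl(1-\gamma_\eta(u/S(z))\bigr)(f-q).
\]
Then $(\nabla_uF,Ju)\ge(\min\{2,c\}-(C+1)\eta)\|u\|^2$. For small $\eta$, Proposition~\ref{p:top} gives a fibre-preserving homeomorphism $\Theta$ with $F\circ\Theta=q$. Choose a continuous function $k(z)>3M$ such that $|F|<k(z)$ and $|f|<k(z)$ wherever $F\ne f$. Then
\begin{equation}\label{e:out}
f\circ\Theta=q\ \text{ where }|q|\ge k(z),\qquad|f\circ\Theta|<k(z)\ \text{ elsewhere}.
\end{equation}

Let $\kappa_z$ be the odd homeomorphism of $\R$ which is the identity on $[0,2M]$, maps $[2M,3M]$ affinely onto $[2M,k(z)]$, and has slope one beyond. On $\{|f|>M\}$ choose, by a partition of unity, a locally Lipschitz field $Y$ with values in $E$ such that
\[
(\nabla_uf,Y)\ge1,\qquad\|Y\|\le2/\|\nabla_uf\| .
\]
By \eqref{e:spread}, $Y$ is bounded on each fibre. So along each orbit, $f$ takes every value in $(M,\infty)$, or every value in $(-\infty,-M)$, exactly once. The time at which it does so is continuous in the initial point and the value. Move each $x$ along its orbit to the level $\kappa_z(f(x))$, and leave the points with $|f|\le2M$ fixed. This defines a fibre-preserving homeomorphism $\Theta_f$ with $f\circ\Theta_f=\kappa_z\circ f$; its inverse is defined in the same way from $\kappa_z^{-1}$. Define $\Theta_q$ likewise, and put $\Phi=\Theta_f^{-1}\circ\Theta\circ\Theta_q$. By \eqref{e:out}, $f\circ\Phi=q$ where $|q|\ge3M$, and $|f\circ\Phi|<3M$ elsewhere. Consequently
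\[
\{\cL<a-6M\}\subset\Phi(\{q+\ell<a\})\subset\{\cL<a+6M\},
\]
and Lemma~\ref{l:hom} gives the isomorphism of the inverse limits.

In the situation of the last assertion, $\cL$ is bounded on bounded sets, and (O) holds with $\rho=1+\|z\|$ and large $R$. Suppose that $z_i\to z$, $\|z\|>R$ and $\nabla_u\cL(z_i+u_i)\to0$. Then $(u_i)$ is bounded by (O). By compactness, the invertibility of $B$, and uniqueness, $u_i\to h(z)$. So $h$ is continuous. With $\ell(z)=\beta(z)\cL(z+h(z))$, condition \eqref{e:spread} holds for $\|z\|\ge3R$ and every $M>0$. For $\|z\|\le3R$ it follows from (O) once $M$ is large.
\end{proof}

\section{Relations to earlier splitting lemmas at infinity}

\subsection{Relations to the results in \cite{Lu}}

Condition (L) follows from (S), (F1$_\infty$)--(F3$_\infty$) and (D$_\infty$) of \cite{Lu}, without the use of (D1$_\infty$). Thus Theorem~\ref{th:Lu} removes from \cite[Theorem 1.1]{Lu} the contraction hypothesis (E$'_\infty$), the growth hypothesis (1.5), the regularity hypotheses (C2$_\infty$) and (D1$_\infty$), and the restriction $\nu>0$. It also extends the domain of the normal form to a full neighborhood of infinity and makes $\Phi$ bi-Lipschitz.

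When those hypotheses do hold, the $X$-valued map of \cite[Lemmas 2.2, 2.3]{Lu} coincides with $h^\infty$ for large $\|z\|$, by uniqueness. So its properties are retained. By Theorem~\ref{th:main}(a), $\Phi$ then maps $z+(E\cap X)$ into $X$, and $\phi_z(u)\in H^-$ exactly when $u^+=0$. The normal form on a tube in \cite[Theorem 1.3]{Lu} follows by restriction. The variant (D$'_\infty$) of \cite[Remark 1.2]{Lu} is covered by the last sentence of Theorem~\ref{th:main}. At a finite critical point, and for $X=H$, Lu later obtained a splitting theorem without a contraction hypothesis \cite{Lu2}. That result is local and has finite index and nullity.

For $\nu=0$, \cite[Theorem 1.8]{Lu} assumes (L), the bound $\|A(x)-B(\infty)x\|\le\lambda\|x\|$ near infinity with some $\lambda<\frac12\|B^{-1}\|^{-1}$, and a corresponding bound on $\cL$. It gives the normal form where $\|u^+\|$ is large. By \eqref{e:quad}, the bound on $\cL$ follows from the bound on $A$, as was asked in \cite{Lu}. Indeed, the proof of \eqref{e:quad} uses only a local Lipschitz bound for $g$, which passes from $X$ to $H$ by density. The bound on $A$ also gives (O) whenever $\lambda<\|B^{-1}\|^{-1}$. In this whole range, Theorem~\ref{th:main} gives $\cL\circ\Phi=q$ outside a ball, with no second derivative and for any $\mu$. The example $H=\R$, $B=1$, $\cL=0$ shows that the range is sharp.

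\subsection{Relations to the results for smooth functionals}

The assumption $g''(x)\to0$ of \cite{BaLi} implies asymptotic linearity and (K$'$). In Corollary~\ref{cor:lin} it is enough, for instance, that $\nabla g=o(\|x\|)$ and that $\sup\|\nabla_u^2g\|<\|B^{-1}\|^{-1}$ on one cone about the kernel. The constant is sharp by Theorem~\ref{th:sharp}. Our change of variables is a $C^1$-diffeomorphism without any finiteness assumption on $\mu$ or $\nu$. The comparison in \cite[Section 3]{Lu} needs both to be finite and yields only a homeomorphism.

In \cite{ChenLi1} it is assumed that $\nabla_u\cL(z+u)-Bu$ and $\nabla_u^2\cL(z+u)-B$ tend to zero as $\|z\|\to\infty$, uniformly on a tube $\|u\|\le M$; compare \cite{HiLiWa}. Multiply $\cL(z+u)-\cL(z)-\frac12(Bu,u)$ by cutoff functions of $u$ and $z$, and add $\frac12(Bu,u)$. The result satisfies the hypotheses of Theorem~\ref{th:C2}, which gives their normal form on a thinner tube. If $\nabla g$ is bounded, then (O$'$) holds with a large constant $\rho$. In that case (K$'$) on a sufficiently wide tube already gives a splitting on a full neighborhood of infinity. We do not treat the Banach space setting of \cite{ChenLi2}.

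The regularity statements have local forerunners. Kuiper \cite{Ku} obtained a $C^1$ chart at a nondegenerate critical point of a $C^2$ function. Ioffe and Schwartzman \cite{IS} obtained Lipschitz charts for $C^{1,1}$ functions. A shifting formula at infinity was proved by Liu and Li \cite{LiuLi}; see also \cite[Theorem A]{LiLiu}. It assumes the Palais--Smale condition and strong convexity or concavity on all fibres. Neither is needed in Corollary~\ref{cor:shift} or Theorem~\ref{th:coarse}.

\section{An application}

Let $\Omega\subset\R^n$ be a bounded domain and $H=H^1_0(\Omega)$. Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$. Fix $m$, and let $m^-$ and $m^+$ be the least and greatest $j$ with $\lambda_j=\lambda_m$. For $B(\infty)=I-\lambda_m(-\Delta)^{-1}$ we have $\mu=m^--1$ and $\mu+\nu=m^+$. The problem $-\Delta w=p(y,w)$, $w|_{\partial\Omega}=0$, has the functional
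\[
\cL(w)=\int_\Omega\Bigl(\tfrac12|\nabla w|^2-\int_0^{w(y)}p(y,t)\,dt\Bigr)dy .
\]
We assume that $p$ is a Carath\'eodory function with $p(y,0)=0$, subject to two conditions.
\begin{enumerate}
\item[(p1)] For almost every $y$, $p(y,\cdot)$ is $k(y)$-Lipschitz and $p(y,t)/t\to\lambda_m$ as $|t|\to\infty$. Here $k\in L^s(\Omega)$ with $\max\{1,n/2\}<s<\infty$.
\item[(p2)] Let $\alpha_-(y)$ and $\alpha_+(y)$ be the lower and upper limits of $\frac{p(y,t)-p(y,t')}{t-t'}$ as $t,t'\to+\infty$ or $t,t'\to-\infty$. Then $\int\alpha_+v^2<\|v\|^2$ for $0\ne v\in H^+$, and $\int\alpha_-v^2>\|v\|^2$ for $0\ne v\in H^-$.
\end{enumerate}
For example, (p2) holds if $\lambda_{m^--1}<\alpha_-$ and $\alpha_+<\lambda_{m^++1}$ almost everywhere, where $\lambda_0=-\infty$.

\begin{theorem}
Under {\rm(p1)} and {\rm(p2)}, $\cL$ splits at infinity by a bi-Lipschitz homeomorphism of $H^1_0(\Omega)$. Moreover, $C_j(\cL,\infty)\cong C_{j-m^-+1}(\cL^\infty,\infty)$, and this group vanishes for $j\notin[m^--1,m^+]$.
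\end{theorem}

\begin{proof}
Put $r=2s/(s-1)$. The embedding $H\subset L^r$ is compact, and H\"older's inequality shows that $\nabla\cL$ is Lipschitz. Let $\|w_i\|\to\infty$. Along a subsequence, $|w_i|/\|w_i\|\le G$ for some $G\in L^r$. By (p1), $(p(\cdot,w_i)-\lambda_mw_i)/\|w_i\|$ tends to zero almost everywhere. It is dominated by $(k+\lambda_m)G\in L^{r/(r-1)}$, so it tends to zero in that space. Hence $\cL$ is asymptotically linear. By Corollaries~\ref{cor:lin} and \ref{cor:shift}, it remains to verify (K) on some cone.

Suppose that the convexity in (K) fails on every cone, for all $c$ and $R$. Then there are $w_i=z_i+u_i$ and $0\ne v_i\in H^+$ with $\|z_i\|\to\infty$, $\|u_i\|+\|v_i\|=o(\|z_i\|)$, and
\[
\tfrac1i\|v_i\|^2>(\nabla\cL(w_i+v_i)-\nabla\cL(w_i),v_i)=\|v_i\|^2-\int_\Omega b_iv_i^2 .
\]
Here $b_i(y)$ is the difference quotient of $p(y,\cdot)$ between $w_i(y)$ and $w_i(y)+v_i(y)$, and we put $b_i=\alpha_+$ where $v_i=0$. Along a subsequence, $w_i/\|z_i\|$ and $(w_i+v_i)/\|z_i\|$ converge almost everywhere to the same nonzero $z_0\in H^0$. Being real analytic, $z_0$ is nonzero almost everywhere. Hence $\limsup b_i\le\alpha_+$ almost everywhere, and $\max\{b_i-\alpha_+,0\}\to0$ in $L^s$ by dominated convergence. We may assume that $v_i/\|v_i\|$ converges to some $v\in H^+$, weakly in $H$ and strongly in $L^r$. Then $\int\alpha_+v^2\ge1\ge\|v\|^2$. So $v\ne0$, and (p2) is contradicted.

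If the concavity fails, the same argument applies with $\alpha_-$. Since $\dim H^-<\infty$, it gives a unit vector $v\in H^-$ with $\int\alpha_-v^2\le1$, again contrary to (p2).
\end{proof}

This vanishing is stated in \cite[Proposition 4.4(c)]{Lu} under a differentiability assumption, a power bound on $p-\lambda_mt$, a condition giving the Palais--Smale property, and two smallness conditions on $p_t-\lambda_m$. One of the smallness conditions involves all values of $t$. Here the slopes at infinity may range over the whole spectral gap, and the size of the slopes at bounded $t$ is unrestricted.

\begin{remark}\rm
It is essential that (K) is imposed only near the kernel. Suppose that $p\in C^1(\overline\Omega\times\R)$ satisfies (p1). Every $w\in H$ is a uniform limit of functions $w_i$ with $\|w_i\|\to\infty$, and then $\cL''(w_i)\to\cL''(w)$ in the weak operator topology. So the condition $g''\to0$ of \cite{BaLi}, or condition (L) with $X=H$, forces $\cL''$ to be constant. That is, either of them forces $p$ to be linear in $t$.
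\end{remark}

\end{document}
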